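# The $L^2$ existence theorem on $p$-convex manifolds without boundary analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $L^2$ existence theorem of Ji, Liu and Yu for $du=f$ on a possibly incomplete $p$-convex Riemannian manifold, with the same constant. We project a test form onto the closed forms, using the weights $\varphi+k\psi$, where $\psi$ is an exhaustion. The squared distances to the closed forms decrease in $k$, and their successive differences bound the error made by one fixed cutoff. Hence the Bochner inequality for compactly supported forms suffices. We also give a short proof of the accompanying finiteness theorem for de Rham cohomology.

## 1. Statements and previous work

Let $M$ be a Riemannian $n$-manifold without boundary, not necessarily complete or orientable, and let $1\le p\le n$. An *exhaustion* is a smooth function $\rho$ such that every set $\{\rho\le c\}$ is compact.

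In a local orthonormal frame $e_i$ with dual frame $\omega^i$, write $\varepsilon_i=\omega^i\wedge{}$, and let $\iota_i$ be contraction with $e_i$. For $w\in C^2(M)$ put
$$F_w=\sum_{i,j}\operatorname{Hess}w(e_i,e_j)\,\varepsilon_i\iota_j .$$
Diagonalising the Hessian shows that the eigenvalues of $F_w$ on $p$-forms are the sums of $p$ eigenvalues of $\operatorname{Hess}w$. Following Harvey and Lawson [HL], $w$ is *$p$-plurisubharmonic* ($p$-psh) if $F_w\ge0$ on $p$-forms, and *strictly* $p$-psh if $F_w>0$ on $p$-forms. The manifold is *$p$-convex* if it has a $p$-psh exhaustion.

Let $W$ be the curvature term in the Weitzenböck formula $d\delta+\delta d=\nabla^*\nabla+W$. For a symmetric endomorphism $A\ge0$, let $A^{-1}$ denote its inverse on its image.

**Theorem 1.** *Let $M$ be $p$-convex and $\varphi\in C^2(M)$. Let $A$ be a continuous field of symmetric endomorphisms of $\Lambda^pT^*M$ with*
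$$0\le A\le W+F_\varphi .$$
*Let $f\in L^2_{\rm loc}$ be a closed $p$-form that lies in the image of $A$ almost everywhere and satisfies*
$$N^2:=\int_M\langle A^{-1}f,f\rangle e^{-\varphi}<\infty .$$
*Then there is a $(p-1)$-form $u$ with*
$$du=f,\qquad \int_M|u|^2e^{-\varphi}\le N^2 .$$
*If $f$ and $\varphi$ are smooth, $u$ can be taken smooth.*

Let $\lambda(x)$ be the smallest eigenvalue of the curvature operator, normalised to be the identity on the unit sphere. Then $W\ge p(n-p)\lambda$ on $p$-forms (see §2). The choice
$$A=F_\varphi+p(n-p)\lambda\,\mathrm{Id},$$
when this operator is nonnegative, gives the main theorem of Ji, Liu and Yu [JLY, Theorem 7.1]. It includes their Euclidean Theorem 3.1, from which they derive their two-weight estimates (Theorems 5.1 and 6.1, and Theorem 4.1 by Remark 6.1(ii)).

We also reprove their main topological application [JLY, Theorem 8.1], together with the vanishing statement in their Proposition 8.1.

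**Theorem 2.** *If $M$ has an exhaustion that is strictly $p$-psh outside a compact set, then $\dim H^q(M;\mathbb R)<\infty$ for $p\le q\le n$. If the exhaustion is strictly $p$-psh everywhere, these groups vanish.*

### Known proofs

The proof of the existence theorem in [JLY] follows Hörmander [H]. It has four parts:

1. Exhaust $M$ by domains with smooth $p$-convex boundary.
2. Prove a Morrey–Kohn–Hörmander identity with a boundary term, for forms satisfying the adjoint boundary condition.
3. Extend the resulting inequality to $\operatorname{Dom}d\cap\operatorname{Dom}d^*$ by Hörmander's lemma on graph-norm approximation up to the boundary.
4. Solve the equation on each domain and take a weak limit.

Le Peutrec [LP] later obtained estimates of this kind on compact manifolds with boundary, assuming $W+F_\varphi>0$. He uses a boundary identity and the Neumann realisation of the Witten Laplacian. For $p=1$ the estimate is the Brascamp–Lieb inequality [BL], which Kolesnikov and Milman [KM] prove on manifolds with boundary by a weighted Reilly formula.

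There are two classical ways to avoid boundary terms. Angella and Calamai [AC] use Hörmander's three weights to prove the vanishing theorem for strictly $p$-convex domains in $\mathbb R^n$. Their basic inequality loses a constant and has an error term, which they absorb by strict convexity of the weight. Alternatively, a complete metric supplies cutoffs with small gradient [AV]. In Kähler geometry one can reduce to that case by changing the metric [D], but, as [JLY] point out, a change of metric need not preserve $p$-convexity.

In [JLY], the finiteness theorem is deduced from Gårding and Carleman estimates that are uniform in the domain and the weight. It can also be obtained by the Morse theory of Sha [S] and Wu [W]; compare [HL, Remark 4.4].

### What is new

The contribution is the proof of Theorem 1, which uses none of parts 1–4. They are replaced by the telescoping inequality (6) below, which says only that a minimum is at most the value at a competitor. We use no boundary regularity, boundary condition, unbounded Hilbert space adjoint or change of metric. The solution is obtained directly on $M$. The inputs are the Weitzenböck formula, interior elliptic regularity and elementary Hilbert space theory, all of which [JLY] also use.

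Theorem 1 drops the assumptions in [JLY] that $M$ is oriented and $\varphi$ is $p$-psh, and it retains the full term $W$. These extensions are incidental.

Duality and projection onto the closed forms are standard since [H]. Weights that stay fixed on a sublevel set and tend to infinity elsewhere appear in [H] and [JLY, §8], where they are used after the boundary theory is in place. Monotonicity of minima is familiar from penalty methods. To my knowledge, using these ideas to replace the boundary theory is new.

Our proof of Theorem 2 is independent of Theorem 1. It needs no Carleman estimate, Morse function or handle decomposition. It rests on the classical first variation of volume along a gradient flow; see [LS] and [HL, §4].

## 2. Standard facts

For $w\in C^2(M)$, write $(a,b)_w=\int\langle a,b\rangle e^{-w}$, using the Riemannian measure. The formal adjoint of $d$ for this product is
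$$\delta_w=e^w\delta e^{-w}=\delta+\iota_{\nabla w}.$$
Derivatives of $L^2_{\rm loc}$ forms are taken in the sense of distributions.

**Interior regularity** [T, Chapter 5, §11]. If $P$ is a first-order elliptic system with smooth coefficients and $Ph\in H^s_{\rm loc}$, then $h\in H^{s+1}_{\rm loc}$. We apply this to $d+\delta$, and to $d+\delta_\varphi$ when $\varphi$ is smooth.

**The Bochner inequality.** Every compactly supported $H^1$ form $a$ satisfies
$$((W+F_w)a,a)_w\le\|da\|_w^2+\|\delta_wa\|_w^2. \tag{1}$$
Indeed, $d=\sum\varepsilon_i\nabla_{e_i}$ gives $d\iota_{\nabla w}+\iota_{\nabla w}d=\nabla_{\nabla w}+F_w$. Adding the Weitzenböck formula, we get
$$d\delta_w+\delta_wd=(\nabla^*\nabla+\nabla_{\nabla w})+W+F_w .$$
Apply this to $a\in C_c^\infty$ and pair with $a$. The bracket contributes $\|\nabla a\|_w^2\ge0$, which proves (1) for such $a$. Mollification extends it to compactly supported $H^1$ forms.

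**The curvature bound** of Gallot and Meyer [GM]. This is needed only to match the statement in [JLY], and we recall its proof. Put $L_{ij}=\varepsilon_i\iota_j-\varepsilon_j\iota_i$. The curvature operator has matrix $\mathfrak R_{ij,rs}=\langle R(e_i,e_j)e_s,e_r\rangle$, for $i<j$ and $r<s$. On forms,
$$W=\sum_{i,j}\varepsilon_j\iota_iR(e_i,e_j)=-\sum_{i<j}L_{ij}R(e_i,e_j),
\qquad R(e_i,e_j)=\sum_{r<s}\mathfrak R_{ij,rs}L_{rs}.$$
The $L_{ij}$ are skew-adjoint. Also, $-L_{ij}^2\omega^I$ equals $\omega^I$ if exactly one of $i,j$ lies in $I$, and equals $0$ otherwise. So for a $p$-form $a$,
$$\langle Wa,a\rangle=\sum_{i<j,\ r<s}\mathfrak R_{ij,rs}\langle L_{ij}a,L_{rs}a\rangle
\ge\lambda\sum_{i<j}|L_{ij}a|^2=p(n-p)\lambda|a|^2 .$$

**Flattening an exhaustion.** Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. If $\rho$ is an exhaustion and $c\in\mathbb R$, then $\psi=\chi(\rho-c)$ is a nonnegative exhaustion, and
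$$F_\psi=\chi'F_\rho+\chi''\,d\rho\wedge\iota_{\nabla\rho}\ \ge\ \chi'F_\rho . \tag{2}$$

## 3. Proof of Theorem 1

We will show that every smooth compactly supported $p$-form $g$ satisfies
$$|(f,g)_\varphi|\le N\|\delta_\varphi g\|_\varphi . \tag{3}$$

Fix $g$. By (2), there is a $p$-psh exhaustion $\psi\ge0$ that vanishes near $\operatorname{supp}g$. Choose $\eta\in C_c^\infty(M)$ with $0\le\eta\le1$ and $\eta=1$ near $\{\psi\le1\}$. Let $\Omega$ be any relatively compact open set containing $\operatorname{supp}\eta$.

For $k=1,2,\dots$, write
$$(a,b)_k=\int_\Omega\langle a,b\rangle e^{-\varphi-k\psi},\qquad \delta_k=\delta_{\varphi+k\psi}.$$
These products all define the same space $L^2(\Omega)$. The $d$-closed $p$-forms make up a closed subspace $Z$ of it, independent of $k$.

**Step 1: project.** Let $h_k$ be the point of $Z$ nearest to $g$ in the norm $\|\cdot\|_k$. Then $g-h_k$ is orthogonal to $Z$. In particular it is orthogonal to $f|_\Omega$, and to $dv$ for every $(p-1)$-form $v\in C^1_c(\Omega)$. Since $\psi=0$ near $\operatorname{supp}g$, this gives
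$$(f,h_k)_k=(f,g)_k=(f,g)_\varphi \tag{4}$$
and, on $\Omega$,
$$dh_k=0,\qquad \delta_kh_k=\delta_kg=\delta_\varphi g. \tag{5}$$
Thus $(d+\delta)h_k=\delta_\varphi g-\iota_{\nabla(\varphi+k\psi)}h_k$ is in $L^2(\Omega)$, and so $h_k\in H^1_{\rm loc}(\Omega)$.

**Step 2: telescope.** Put
$$m_k=\|g-h_k\|_k^2,\qquad \tau_k=\Big(\int_{\Omega\cap\{\psi>1\}}|h_k|^2e^{-\varphi-k\psi}\Big)^{1/2}.$$
Since $h_k\in Z$, minimality gives $m_{k+1}\le\|g-h_k\|_{k+1}^2$. On $\{\psi>1\}$ we have $g=0$ and $1-e^{-\psi}>\frac12$. Therefore
$$m_k-m_{k+1}\ \ge\ \int_\Omega|g-h_k|^2\,(1-e^{-\psi})\,e^{-\varphi-k\psi}\ \ge\ \tfrac12\tau_k^2 . \tag{6}$$
Hence $\sum_k\tau_k^2\le2m_1$, and $\tau_k\to0$.

**Step 3: cut off.** The form $a_k=\eta h_k$ is in $H^1$ and has compact support. By (5),
$$da_k=d\eta\wedge h_k,\qquad \delta_ka_k=\delta_\varphi g-\iota_{\nabla\eta}h_k .$$
Both $d\eta$ and $1-\eta$ vanish on $\{\psi\le1\}$. Put $C=\sup|d\eta|+(\int_\Omega|f|^2e^{-\varphi})^{1/2}$, which does not depend on $k$. Using (4) for the last inequality, we obtain
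$$\|da_k\|_k\le C\tau_k,\qquad
\|\delta_ka_k\|_k\le\|\delta_\varphi g\|_\varphi+C\tau_k,\qquad
|(f,g)_\varphi-(f,a_k)_k|\le C\tau_k. \tag{7}$$

Pointwise, $|\langle f,a_k\rangle|^2\le\langle A^{-1}f,f\rangle\langle Aa_k,a_k\rangle$. Also $e^{-k\psi}\le1$, and $A\le W+F_{\varphi+k\psi}$ because $\psi$ is $p$-psh. The Cauchy–Schwarz inequality and (1) now give
$$|(f,a_k)_k|\le N\,(Aa_k,a_k)_k^{1/2}\le N\big(\|da_k\|_k+\|\delta_ka_k\|_k\big).$$
Together with (7), this yields
$$|(f,g)_\varphi|\le N\|\delta_\varphi g\|_\varphi+(2N+1)C\tau_k .$$
Letting $k\to\infty$ proves (3).

**Step 4: dualise.** Let $V$ be the closure of $\{\delta_\varphi g:g\in C_c^\infty\}$ in $L^2(M,e^{-\varphi})$. By (3), the map $\delta_\varphi g\mapsto(f,g)_\varphi$ is well defined and extends to a linear functional on $V$ of norm at most $N$. The Riesz theorem gives $u\in V$ with $\|u\|_\varphi\le N$ and
$$(u,\delta_\varphi g)_\varphi=(f,g)_\varphi$$
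for all $g\in C_c^\infty$, and hence for all $g\in C^1_c$. Replacing $g$ by $e^\varphi g$ gives $\int\langle u,\delta g\rangle=\int\langle f,g\rangle$. That is, $du=f$.

Finally, suppose that $\varphi$ and $f$ are smooth. Since $\delta_\varphi^2=0$ and $u\in V$, we have $\delta_\varphi u=0$. So $(d+\delta_\varphi)u=f$, and $u$ is smooth by interior regularity. ∎

## 4. Proof of Theorem 2

**Lemma.** *Let $b\in\mathbb R$, and let $\psi$ be a $q$-psh exhaustion that is strictly $q$-psh on $\{\psi\ge b\}$. Then every smooth closed $q$-form $f$ that vanishes on $\{\psi<b\}$ is exact.*

*Proof.* The flow $\Phi_t$ of $-\nabla\psi$ maps each compact set $\{\psi\le c\}$ into itself, so it exists for all $t\ge0$. If $v$ is a tangent vector, then $v_t=(\Phi_t)_*v$ satisfies $\frac{D}{dt}v_t=-\nabla_{v_t}\nabla\psi$. Now let $v$ be a $q$-vector at a point $x$, and identify $q$-vectors with $q$-forms by the metric. The Leibniz rule gives
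$$\frac{d}{dt}|v_t|^2=-2\langle F_\psi v_t,v_t\rangle\le0 .$$
Hence the forms $\Phi_t^*f$ are bounded on each set $\{\psi\le c\}$, uniformly in $t\ge0$.

They also tend to $0$ pointwise. If the trajectory of $x$ enters $\{\psi<b\}$, it stays there, and $f(v_t)=0$ for large $t$. Otherwise it stays in the compact set $\{b\le\psi\le\psi(x)\}$. On this set $F_\psi\ge\kappa$ for some $\kappa>0$, so $|v_t|\le e^{-\kappa t}|v|$ and $f(v_t)\to0$.

For every smooth singular $q$-cycle $z$, homotopy invariance and dominated convergence now give
$$\int_zf=\int_z\Phi_t^*f\longrightarrow0 .$$
By de Rham's theorem, a closed form whose periods all vanish is exact. ∎

Fix $q$ with $p\le q\le n$. If the sum of the $p$ smallest eigenvalues of a symmetric matrix is nonnegative, then all the remaining eigenvalues are nonnegative. So a (strictly) $p$-psh function is (strictly) $q$-psh.

If the exhaustion $\rho$ is strictly $p$-psh everywhere, the Lemma with $\psi=\rho$ and $b=\min\rho$ gives $H^q(M;\mathbb R)=0$.

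In general, (2) with $c$ large gives a $q$-psh exhaustion $\psi$ that is strictly $q$-psh on $\{\psi>0\}$. Cover the compact set $K=\{\psi\le1\}$ by finitely many members of a good cover of $M$, and let $U$ be their union. A manifold with a finite good cover has finite-dimensional cohomology, by Mayer–Vietoris [BT, §5]. So $\dim H^q(U;\mathbb R)<\infty$.

Suppose that a smooth closed $q$-form $f$ on $M$ satisfies $f|_U=dv$. Choose $\eta\in C_c^\infty(U)$ equal to $1$ near $K$. Then $f-d(\eta v)$ vanishes on $K$, so it is exact by the Lemma with $b=1$. Thus $f$ is exact, and the restriction $H^q(M;\mathbb R)\to H^q(U;\mathbb R)$ is injective. ∎
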